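\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{satz}{Theorem}
\newtheorem{thr}{Theorem}[section]
\newtheorem{lem}[thr]{Lemma}
\newtheorem{prp}[thr]{Proposition}
\theoremstyle{definition}
\newtheorem{df}[thr]{Definition}
\newtheorem{rmk}[thr]{Remark}

\newcommand{\Xb}{\overline{X}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\DeclareMathOperator{\Sh}{Sh}

\begin{document}

\title{\sc Convexity and growth of closed geodesics in nonpositively curved manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\Gamma$ be the deck group of a complete manifold of nonpositive curvature. Suppose that $\Gamma$ translates a geodesic without flat half plane and fixes no point at infinity. A theorem of G.~Link states that the closed geodesics through a large bounded set grow at the rate given by the critical exponent of $\Gamma$, and determines their number up to a linear factor if $\Gamma$ is weakly cocompact. We give a short self-contained proof, which constructs no measure on the boundary and uses no theory of contracting geodesics.
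\end{abstract}

\section{Introduction}

Let $M=X/\Gamma$ be a complete Riemannian manifold of nonpositive sectional curvature, with universal cover $X$ and deck group $\Gamma$. We are concerned with the number of closed geodesics in $M$ of period at most $t$.

For compact $M$ of negative curvature, G.~A.~Margulis \cite{M} found the exact asymptotics of this number. G.~Knieper (\cite{K1}, \cite{K2}) estimated the number of free homotopy classes of closed geodesics in compact manifolds of rank one. G.~Link \cite{L} then removed all assumptions of compactness or finite volume. The purpose of this paper is a simple proof of her theorem.

A complete geodesic in $X$ is called \emph{hyperbolic} if it bounds no flat half plane, and an isometry which translates such a geodesic is called \emph{hyperbolic axial}. For $W\subset X$, let $P(t;W)$ be the number of free homotopy classes containing a closed geodesic of period at most $t$ with a lift that meets $W$. Define $P_h(t;W)$ in the same way, with the lift required to be hyperbolic. Fix $o\in X$, write $|\gamma|=d(o,\gamma o)$, and put
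\[
N_A(t)=\#\{\gamma\in A : |\gamma|\le t\}\quad (A\subset\Gamma),\qquad
\delta(\Gamma)=\limsup_{t\to\infty}\frac1t\log N_\Gamma(t).
\]
The number $\delta(\Gamma)\in[0,\infty]$ is the \emph{critical exponent} of $\Gamma$.

\begin{satz}[Link]\label{one}
Suppose that $\Gamma$ contains a hyperbolic axial isometry $h$ and has no global fixed point in the geometric boundary $\partial X$. Let $W\subset X$ be a bounded open set which meets every geodesic parallel to an axis of $h$. Then
\[
\lim_{t\to\infty}\frac1t\log P(t;W)=\lim_{t\to\infty}\frac1t\log P_h(t;W)=\delta(\Gamma).
\]
If $\Gamma$ is weakly cocompact (Definition~\ref{weak}), there is $b>1$ such that for all large $t$
\[
\frac{1}{bt}\,e^{\delta(\Gamma)t}\le P_h(t;W)\le P(t;W)\le b\,e^{\delta(\Gamma)t}.
\]
\end{satz}

Every sufficiently large $W$ satisfies the hypothesis, so this contains Theorem~1 of \cite{L}. The proof applies equally if one counts only primitive geodesics, or identifies geodesics with freely homotopic iterates as in \cite[Section~5]{L}. The explicit size of $W$ given in \cite[Theorem~5.8]{L} is covered too, provided the width of $h$ is measured over all parallels of its axis. Remark~\ref{radius} shows that this proviso cannot be dropped.

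Along the way we recover the second theorem of \cite{L}, which for CAT$(-1)$ spaces is due to T.~Roblin \cite{R}.

\begin{satz}[Link]\label{two}
For $\Gamma$ as in Theorem~\ref{one}, $\frac1t\log N_\Gamma(t)\to\delta(\Gamma)$ as $t\to\infty$.
\end{satz}

The proofs in \cite{L} go through a shadow lemma, Roblin's construction of conformal densities, orbit counting in pairs of sectors, and Brouwer's fixed point theorem. Arguments without measures have been found since. For CAT$(-1)$ spaces, M.~Peign\'e \cite{P} presents a proof of Theorem~\ref{two} by supermultiplicativity, and W.~Yang \cite{Y} proves it for groups with a contracting element. For such groups I.~Gekhtman and Yang \cite{GY} count conjugacy classes, with sharp bounds when the action is statistically convex-cocompact; see \cite{DY} for a recent use of the same scheme. Hyperbolic axial isometries are contracting \cite[Theorem~5.4]{BF}, and this is the shortest earlier route to Theorem~\ref{one} that we know. It requires the contraction property, bounded projections between independent axes, fellow travelling for admissible paths, and Yang's extension lemma. Related equalities between the critical exponent and dynamical growth rates are proved in \cite[Theorem~4.7]{PPS} and \cite[Section~3]{LL}.

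We replace these tools by a single semigroup. For small neighborhoods $U,V\subset\Xb=X\cup\partial X$ of the two endpoints of an axis of $h$, put
\[
S=\{g\in\Gamma : U\cup gV=\Xb\}.
\]
The main step, Proposition~\ref{large}, moves all but finitely many elements of $\Gamma$ into $S$ by one of four fixed multiplications. Its proof needs only three coverings of $\Xb$ by two sets each, and a Lebesgue number. Inside $S$ no further corrections are necessary: every element has an axis through $W$, and a product determines its factors up to bounded ambiguity once the length of the first is known. We use only textbook facts about Hadamard manifolds, and no result of \cite{L}.

Several of the ideas are borrowed. Lemmas~\ref{gate} and~\ref{dyn} are due to W.~Ballmann (\cite{B1}, \cite[Section~III.3]{B2}), and Lemma~\ref{axial} is a variant of his closing lemma \cite[Lemma~III.3.2]{B2}. Correcting group elements by finitely many multipliers is familiar from \cite{K1}, \cite{AMS} and \cite{Y}, and coverings by two translates occur in the proof of \cite[Lemma~2.8]{L}. The supermultiplicativity argument is a form of the one in \cite{P} and \cite{Y}. The linear bound in Lemma~\ref{mult} follows the idea of \cite{K2} and \cite{CK}, which \cite{L} also uses.

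Section~2 contains the geometry of a hyperbolic axis, and Section~3 studies the semigroup $S$. Theorem~\ref{two} is proved in Section~4, and Theorem~\ref{one} in Section~5.

\section{Hyperbolic geodesics and axial isometries}

We begin with the standard facts that will be used; see \cite[Chapters~I, II]{B2} or \cite[Part~II]{BH}. Geodesics have unit speed, and complete geodesics are called \emph{lines}. The group $\Gamma$ acts freely and properly on $X$.

The map $\exp_o(v)\mapsto v/(1+\|v\|)$ identifies $\Xb$ with a closed Euclidean ball, and isometries of $X$ extend to homeomorphisms of $\Xb$. Two sequences in $X$ at bounded distance have the same accumulation points in $\partial X$. If $x_n\to x$ and $y_n\to y$ in $\Xb$ and the segments $[x_n,y_n]$ meet a fixed compact set, then a subsequence of them converges to a geodesic from $x$ to $y$. The \emph{shadow} $\Sh(x,c)$ is the set of $z\in\Xb$ for which the segment or ray $[o,z]$ meets the open ball $B_x(c)$. By comparison with the Euclidean plane, its diameter in the ball model tends to $0$ when $c$ is fixed and $d(o,x)\to\infty$.

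The distance between two geodesics is a convex function of the parameter. Two lines are \emph{parallel} if they have the same pair of endpoints or, equivalently, finite Hausdorff distance. The parallels of a line $\sigma$, including $\sigma$ itself, are the fibers of a closed convex subset $Q\times\RR\subset X$. The line $\sigma$ is hyperbolic if and only if $Q$ is bounded. In that case $Q$ has a circumcenter, which is fixed by all isometries of $Q$.

An isometry $g$ is \emph{axial} if $g\sigma(s)=\sigma(s+l(g))$ for some line $\sigma$ and some $l(g)>0$. Such a line is an \emph{axis}. All axes of $g$ are parallel, and we put $g^\pm=\sigma(\pm\infty)$. The function $d_g(x)=d(x,gx)$ is convex. It attains a positive minimum exactly when $g$ is axial, and then this minimum is $l(g)$.

\begin{lem}\label{gate}
Let $W$ be a bounded open set which meets every parallel of a line $\sigma$. Then $\sigma(\infty)$ and $\sigma(-\infty)$ have neighborhoods $U$ and $V$ in $\Xb$ such that every segment from $V\cap X$ to $U\cap X$ meets $W$.
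\end{lem}

\begin{proof}
Otherwise there are segments $[x_n,y_n]$ missing $W$ with $x_n\to\sigma(-\infty)$ and $y_n\to\sigma(\infty)$. Choose $p\in W$ on $\sigma$. Slide $x_n$ and $y_n$ simultaneously along geodesics to $p$, and stop at the first moment when the segment between them meets $\overline W$. Since $W$ is open, the resulting segment still misses $W$.

A subsequence of these segments converges to a geodesic missing $W$, whose endpoints lie on $[p,\sigma(-\infty)]$ and $[p,\sigma(\infty)]$ respectively. If one of the endpoints is in $X$, this geodesic is a piece of $\sigma$ containing $p$. If neither is, it is parallel to $\sigma$. In both cases it meets $W$, a contradiction.
\end{proof}

\begin{lem}\label{dyn}
Let $h$ be hyperbolic axial, and let $U,V\subset\Xb$ be neighborhoods of $h^+,h^-$. Then $U\cup h^nV=\Xb$ for all large $n$.
\end{lem}

\begin{proof}
Let $\sigma$ be an axis of $h$ and $l=l(h)$. For $z\in\Xb$ put $\theta_s(z)=\angle_{\sigma(s)}(z,h^+)$, with the value $\pi/2$ at $z=\sigma(s)$. This is nondecreasing in $s$, because angle sums of triangles are at most $\pi$. The compact half spaces
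\[
H_s^+=\{\theta_s\le\pi/2\},\qquad H_s^-=\{\theta_s\ge\pi/2\}
\]
cover $\Xb$, and $hH_s^\pm=H_{s+l}^\pm$. It suffices to show that $\bigcap_sH_s^+=\{h^+\}$. Indeed, then $H_s^+\subset U$ and, by symmetry, $H_{-s}^-\subset V$ for some $s$, and $h^nV\supset H_s^-$ as soon as $nl\ge 2s$.

No $x\in X$ lies in every $H_s^+$, since $d(x,\sigma(s))$ would be nonincreasing. Suppose that $\xi\in\partial X\setminus\{h^+\}$ does. Then $\theta_s(\xi)$ tends to some $\theta\in(0,\pi/2]$ as $s\to\infty$. Since $\theta_s(h^{-n}\xi)=\theta_{s+nl}(\xi)$, an accumulation point $\eta$ of $(h^{-n}\xi)_{n\ge1}$ satisfies $\theta_s(\eta)=\theta$ for all $s$.

Let $\kappa_s$ be the ray from $\sigma(s)$ to $\eta$. For $s<s'$, the function $u\mapsto d(\kappa_s(u),\kappa_{s'}(u))$ is convex and bounded, and its derivative at $0$ is $-\cos\theta+\cos\theta=0$. So it is constant, equal to $s'-s$. Thus each curve $s\mapsto\kappa_s(u)$ is a line parallel to $\sigma$. As $\sigma$ is hyperbolic, the ray $\kappa_0$ stays at bounded distance from $\sigma$. Hence $\eta\in\{h^+,h^-\}$, which contradicts $0<\theta<\pi$.
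\end{proof}

\section{A semigroup of axial isometries}

From now on $\Gamma$, $h$ and $W$ are as in Theorem~\ref{one}, and $r>0$ is such that $W\subset B_o(r)$. By Lemma~\ref{gate} we can fix disjoint open neighborhoods $U,V\subset\Xb\setminus\{o\}$ of $h^+,h^-$ such that
\begin{equation}\label{cut}
\text{every convex subset of $X$ which meets $U$ and $V$ also meets $W$.}
\end{equation}
Let $S=\{g\in\Gamma: U\cup gV=\Xb\}$. The condition $g\in S$ is equivalent to each of
\[
g(\Xb\setminus V)\subset U,\qquad g^{-1}(\Xb\setminus U)\subset V.
\]
Since $U\subset\Xb\setminus V$, the set $S$ is a semigroup. Moreover $go\in U$ and $g^{-1}o\in V$ for all $g\in S$. We first show that $S$ is large.

\begin{prp}\label{large}
There is $\tau>0$ such that $N_\Gamma(t)\le 4N_S(t+\tau)+\tau$ for all $t$.
\end{prp}

\begin{proof}
Choose $\varphi\in\Gamma$ with $\varphi h^-\ne h^-$, and a neighborhood $V'$ of $h^-$ disjoint from $\varphi V'$. By Lemma~\ref{dyn}, $\Xb\setminus U\subset h^nV'$ for some $n$. For $f=h^n\varphi h^{-n}$, the complements of $U$ and $fU$ therefore lie in the disjoint sets $h^nV'$ and $h^n\varphi V'$. The same argument applies to $h^{-1}$ and $V$. Together with Lemma~\ref{dyn}, this gives $f,f'\in\Gamma$ and $m\ge1$ with
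\[
\Xb=U\cup fU,\qquad \Xb=V\cup f'V,\qquad \Xb=U\cup h^mV.
\]

Let $\gamma\in\Gamma$. By the second covering, $o\in\beta V$ for some $\beta\in\{\gamma,\gamma f'\}$. By (\ref{cut}), every segment from $o$ to $\beta U\cap X$ meets $\beta W$, so $\beta U$ lies in the closure of $\Sh(\beta o,r)$. With finitely many exceptions $\gamma$, the diameter of this set is less than a Lebesgue number of the first covering. Then $\beta'U\subset U$ for some $\beta'\in\{\beta,f^{-1}\beta\}$. Applying $\beta'$ to the third covering gives $\Xb=U\cup\beta'h^mV$, that is, $\beta'h^m\in S$.

So for all but finitely many $\gamma$, one of
\[
\gamma h^m,\qquad \gamma f'h^m,\qquad f^{-1}\gamma h^m,\qquad f^{-1}\gamma f'h^m
\]
lies in $S$. Each of these four expressions is injective in $\gamma$ and increases $|\gamma|$ by at most $|f|+|f'|+|h^m|$.
\end{proof}

\begin{lem}\label{axial}
Every $g\in S$ is hyperbolic axial, and every line parallel to an axis of $g$ meets $W$.
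\end{lem}

\begin{proof}
The points $g^no$, $n\ge1$, lie in the compact subset $g(\Xb\setminus V)$ of $U$. In particular $g$ has infinite order, and these points accumulate only in $U\cap\partial X$. Likewise the points $g^{-n}o$ accumulate only in $V\cap\partial X$. Hence every nonempty convex set $C\subset X$ with $\sup_{n\in\ZZ}d(g^no,C)<\infty$ meets $U$ and $V$, and therefore $W$.

This applies to the nonempty sublevel sets of $d_g$, which are convex and $g$-invariant. So $d_g$ attains its infimum in the compact set $\overline W$. As $g$ has no fixed point in $X$, it is axial. The same observation now applies to every parallel of an axis of $g$. All these lines meet the bounded set $W$, so they are hyperbolic.
\end{proof}

\section{Orbit growth and the critical exponent}

Put $\delta=\delta(\Gamma)$ and $K=N_\Gamma(4r+2)$. By the triangle inequality,
\begin{equation}\label{pack}
\text{a closed ball of radius $2r+1$ contains at most $K$ points of $\Gamma o$.}
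\end{equation}
The following statement includes Theorem~\ref{two}.

\begin{thr}\label{orbit}
We have $\frac1t\log N_\Gamma(t)\to\delta$. If $0<\delta<\infty$, then $N_\Gamma(t)=O(e^{\delta t})$.
\end{thr}

\begin{proof}
Let $\alpha=\liminf_{t\to\infty}\frac1t\log N_\Gamma(t)\ge0$. We may assume that $\alpha<\infty$. For an integer $n\ge1$ put $S_n=\{g\in S: n-1<|g|\le n\}$.

Let $g\in S_n$ and $g'\in S$. The segment $[g^{-1}o,g'o]$ meets $W$ by (\ref{cut}). So $[o,gg'o]$ contains a point $x$ with $d(x,go)<r$, and then $|d(o,x)-n|\le r+1$. Thus $go$ is within $2r+1$ of the point at distance $n$ from $o$ on the ray through $gg'o$. By (\ref{pack}), the multiplication map $S_n\times S\to S$ is at most $K$-to-one.

By induction, $N_S(kn)\ge(\#S_n/K)^k$ for all $k\ge1$. Taking $k=\lfloor t/n\rfloor$ and letting $t\to\infty$, we obtain $\#S_n\le Ke^{\alpha n}$. Now Proposition~\ref{large} gives
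\[
N_\Gamma(t)\le\tau+4K\sum_{1\le n\le t+\tau+1}e^{\alpha n}.
\]
Hence $\delta=\alpha$, and both assertions follow.
\end{proof}

Measures enter only through the following hypothesis, taken from \cite[Definitions~3.1 and~3.9]{L}. For $\eta\in\partial X$ we write $\mathcal B_\eta(x,y)=\lim_{z\to\eta}\big(d(x,z)-d(y,z)\big)$.

\begin{df}\label{weak}
A \emph{conformal density} of dimension $\alpha\in(0,\infty)$ is a continuous family $(\mu_x)_{x\in X}$ of finite Borel measures supported in $\overline{\Gamma o}\cap\partial X$, with $\gamma_*\mu_x=\mu_{\gamma x}$ for $\gamma\in\Gamma$ and $d\mu_x(\eta)=e^{\alpha\mathcal B_\eta(o,x)}d\mu_o(\eta)$. The group $\Gamma$ is \emph{weakly cocompact} if there are a conformal density of dimension $\delta$ and constants $\varepsilon,w>0$ such that for all large $c$
\[
\liminf_{t\to\infty}\ \mu_o\Big(\bigcup_{t-w\le|\gamma|<t}\Sh(\gamma o,c)\Big)\ge\varepsilon .
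\]
In particular, $0<\delta<\infty$ is part of this condition.
\end{df}

The next lemma is the usual upper estimate for the mass of a shadow, applied as in \cite[Lemma~3.10]{L}.

\begin{lem}\label{lower}
If $\Gamma$ is weakly cocompact, there is $a>0$ with $N_\Gamma(t)\ge ae^{\delta t}$ for all large $t$.
\end{lem}

\begin{proof}
Fix a large $c$. If the ray $[o,\eta]$ contains a point $x\in B_{\gamma o}(c)$, then $\mathcal B_\eta(o,\gamma o)\ge d(o,x)-c\ge|\gamma|-2c$. Hence
\[
\mu_o(\partial X)=\mu_{\gamma o}(\partial X)\ge e^{\delta(|\gamma|-2c)}\mu_o(\Sh(\gamma o,c)).
\]
Summing the masses of the shadows with $t-w\le|\gamma|<t$, we get $\varepsilon/2\le N_\Gamma(t)\,e^{-\delta(t-w-2c)}\mu_o(\partial X)$ for large $t$.
\end{proof}

\section{Growth of closed geodesics}

Free homotopy classes of closed geodesics in $M$ correspond to conjugacy classes of axial elements of $\Gamma$. The lifts of the geodesics are the axes, and the period is the translation length. It remains to bound the number of elements of $S$ which give the same closed geodesic.

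\begin{df}
Two axial elements of $\Gamma$ are \emph{equivalent} if a nonzero power of one is conjugate in $\Gamma$ to a nonzero power of the other. An element is \emph{primitive} if it is not a proper power in $\Gamma$.
\end{df}

\begin{lem}\label{mult}
Every $g\in S$ is a power of a primitive element $g_0$ which has a hyperbolic axis meeting $W$. For $t>0$, at most $2K(t+1)$ elements $g'\in S$ with $l(g')\le t$ are equivalent to $g$.
\end{lem}

\begin{proof}
By Lemma~\ref{axial}, the parallels of an axis of $g$ form a set $Q\times\RR$ with $Q$ bounded, and all of them meet $W$. Let $E\subset\Gamma$ be the group of elements which permute these lines. It contains $g$ and preserves the line $\sigma$ over the circumcenter of $Q$. Since $E$ acts freely and properly on $\sigma$, it is generated by an element $g_0$ which translates $\sigma$ by some $l>0$.

An element of $\Gamma$ which commutes with some $g^n$, $n\ne0$, permutes the axes of $g^n$ and so lies in $E$. In particular every root of $g_0$ lies in $E$, so $g_0$ is primitive.

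Now let $g'\in S$ be equivalent to $g$, with $l(g')\le t$. Some conjugate of $g'$ commutes with a nonzero power of $g$. Hence
\[
g'=\varphi^{-1}g_0^k\varphi\qquad\text{with }\varphi\in\Gamma\text{ and }0<|k|\,l\le t.
\]
The line $\varphi^{-1}\sigma$ is translated by $g'$, so it meets $W$ by Lemma~\ref{axial}. Thus $d(\varphi o,\sigma)<r$. Multiplying $\varphi$ on the left by a power of $g_0$ does not change $g'$. We can therefore arrange that the point $\sigma(s)$ nearest to $\varphi o$ satisfies
\[
(|k|-1)\,l<s\le|k|\,l.
\]
Then $\varphi$ determines $|k|$, and so it determines $g'$ up to inversion. Moreover $\varphi o$ is within $r+1$ of one of the points $\sigma(0),\sigma(1),\dots,\sigma(\lfloor t\rfloor)$. By (\ref{pack}) there are at most $K(t+1)$ such $\varphi$.
\end{proof}

\begin{thr}\label{main}
Under the hypotheses of Theorem~\ref{one}, we have for all $t>\tau$
\[
\frac{N_\Gamma(t-\tau)-\tau}{8K(t+1)}\le P_h(t;W)\le P(t;W)\le N_\Gamma(t+2r).
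\]
Consequently Theorem~\ref{one} holds.
\end{thr}

\begin{proof}
If an axis of $\gamma$ meets $W$, then $|\gamma|\le l(\gamma)+2r$. This proves the upper bound.

Since $l(g)\le|g|$, Lemma~\ref{mult} shows that the elements $g\in S$ with $|g|\le t$ fall into at least $N_S(t)/(2K(t+1))$ equivalence classes. By the same lemma, each of these classes contains a primitive element of translation length at most $t$ with a hyperbolic axis meeting $W$. Inequivalent elements are not conjugate, so the lower bound follows from Proposition~\ref{large}.

The limits in Theorem~\ref{one} now follow from Theorem~\ref{orbit}. The bounds for weakly cocompact $\Gamma$ follow from Theorem~\ref{orbit} and Lemma~\ref{lower}.
\end{proof}

The lower bound counts pairwise inequivalent primitive elements. So Theorem~\ref{main} remains true if $P$ and $P_h$ count only primitive closed geodesics, or count them up to equivalence.

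We end with a comment on the size of $W$, which plays no part in the proof.

\begin{rmk}\label{radius}
In \cite[Theorem~5.8]{L}, the set $W$ is only required to contain a closed ball of radius $c(h)$ about a point on an axis of $h$. Here $c(h)$ is the largest distance between two axes of $h$, but the proof there uses it as a bound for the distance to every \emph{parallel} of the axis. With that meaning of $c(h)$, such a $W$ satisfies our hypothesis. The two meanings agree if $h$ preserves every parallel of its axis. In general the statement with the smaller radius is false, as the following example shows.

Write the metric of $\mathbb H^3$ in cylindrical coordinates about a line $\sigma$ as
\[
d\rho^2+F(\rho)^2d\theta^2+G(\rho)^2dz^2,\qquad F=\sinh,\quad G=\cosh,
\]
and let $h(\rho,\theta,z)=(\rho,\theta+2\pi/3,z+1)$. Choose two half spaces $D^\pm$ at positive distance from each other in the region $\{\rho>3,\ |\theta|<\pi/24,\ |z|<1/4\}$, and an isometry $g$ which maps the exterior of $D^-$ onto the interior of $D^+$. Then $\Gamma=\langle g,h\rangle$ is a Schottky group, and the tube $\{\rho\le2\}/\langle h\rangle$ embeds in the quotient. In this tube, replace $F$ and $G$ by smooth convex functions which equal $\rho$ and $1$ on $[0,1]$ and are unchanged for $\rho\ge2$. The curvature operator has eigenvalues $-F''/F$, $-G''/G$ and $-F'G'/(FG)$, so the new manifold $M=X/\Gamma$ is nonpositively curved. Since $X$ is equivariantly bi-Lipschitz to $\mathbb H^3$, it contains no flat half plane, $\Gamma$ fixes no point of $\partial X$, and $\delta(\Gamma)>0$. The only axis of $h$ is $\sigma$, so $c(h)=0$.

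Let $W$ be a ball of radius $1/4$ centered on $\sigma$. Consider a line which meets $W$ and is not parallel to $\sigma$, and follow it in both directions until it hits one of the half spaces $h^jD^\pm$, if it ever does. If it crosses $\sigma$, then $\theta$ changes by exactly $\pi$. Otherwise $\theta$ is monotone by Clairaut's relation. It changes by more than $2\arccos(1/4)>5\pi/6$ in the flat tube $\{\rho\le1\}$, and by at most $\pi$ in total, because the planes containing $\sigma$ are totally geodesic. On the other hand, any two values of $\theta$ on the half spaces $h^jD^\pm$ differ by a multiple of $2\pi/3$, up to an error less than $\pi/12$. So in at least one direction the line avoids all these half spaces. In that direction $\rho\to\infty$, and the image of the line leaves every compact subset of $M$.

Hence only powers of $h$ contribute to $P(t;W)$. We get $P(t;W)\le2t$, although $\delta(\Gamma)>0$.
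\end{rmk}

\end{document}
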